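\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{When is the local geometry of a dense liquid universal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaled distributions of Voronoi volume and asphericity in simulated liquids fall on master curves, and a limit theorem has been conjectured to be the cause. We prove such a theorem for hard and soft repulsive spheres in high dimension $d$, at densities up to $2^d\varphi=0.153\,d$. The scaled volume is Gaussian up to an error exponentially small in $d$. Its relative variance is asymptotically independent of potential, temperature and density, and it decouples from the cage of interacting neighbors. We also find the law of the asphericity, which has different limits for hard and soft cores. In any fixed dimension, including $d=3$, we show that the collapse cannot be exact.
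\end{abstract}

\maketitle

Packing theories of liquids rest on the idea that local geometry depends little on the details of the forces. Strong evidence for this came from Starr, Sastry, Douglas, and Glotzer~\cite{starr}. They found that the distribution $P(v_V)$ of Voronoi volumes, shifted by its mean and scaled by its width $\sigma_v$, follows one curve for a polymer melt, water, and silicon, and they reported a similar collapse for the asphericity $a$. They proposed that a limit theorem is responsible, but did not identify it. Later work has described $P(v_V)$ by gamma laws~\cite{gamma}. The rigorous results closest to the question treat independent points in high dimension. There the variance of the volume is of order $d^{-1/2}(4/3\sqrt3)^d$~\cite{poisson}, and much is known about the shape of the cell~\cite{shape}. For interacting particles, the available central limit theorems concern sums over many cells~\cite{sums}. High-dimensional liquids are expected to decorrelate~\cite{frisch,decor}, but we know of no limit law for the volume of one cell in an interacting fluid.

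In this Letter, we prove such a law, with $d$ as the large parameter. It holds at densities where a particle has of order $d$ others within its range of interaction and the activity is exponentially large. This is far outside the proven domain of convergence of the cluster expansion. We show that the cell volume is, to exponential accuracy, a sum of small contributions from very many particles beyond the first shell, which explains why it forgets the potential. The asphericity is set by the nearest neighbor and does not forget it. Finally, we show that exact universality fails at fixed $d$, so that some limit is needed.

We consider a grand canonical fluid with activity $z$, density $\rho$ and $\beta=1/k_BT$, in a periodic cube of side $L$. The pair potential $U(r)\ge0$ is nonincreasing and vanishes for $r>b$. A hard core is allowed. Put $g=1-e^{-\beta U}$ and $C=\int g$. For hard spheres at packing fraction $\varphi$, $\rho C=2^d\varphi$. We write $B(r)$ for the ball of radius $r$ about the origin and $|\cdot|$ for volume. We choose units with $\rho=1$ and define $R$ by $|B(R)|=1$. Fix $\kappa<\kappa_*=\frac12\ln(e/2)=0.1534\ldots$ and $K\ge2$. Our assumptions are
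\begin{equation}
\rho C\le\kappa d,\qquad \rho|B(b)|\le d^K,\qquad L\ge20R .
\label{range}
\end{equation}
Let $n=d^K$, and let $B=B(\ell)$ be the ball of volume $n$, so that $b\le\ell$ and $\ell/R\to1$. Throughout, $\delta=e^{-cd}$, where $c>0$ may decrease from line to line. The sign $\lesssim$ allows a factor that is a fixed power of $d$. These constants, and the dimension beyond which our estimates hold, depend only on $\kappa$ and $K$.

For a configuration $\omega$, the weight for inserting a particle at $x$ is $\lambda_x=z\prod_{y\in\omega}[1-g(x-y)]$. The definition of the ensemble gives the Georgii--Nguyen--Zessin identity
\begin{equation}
\Big\langle\sum_{x\in\omega}F(x,\omega\setminus x)\Big\rangle=\int\av{\lambda_xF(x,\omega)}\,dx ,
\label{gnz}
\end{equation}
and in particular $\av{\lambda_x}=\rho$. If a typical particle is placed at the origin, averages over the others are $\av{F}_0=\av{\lambda_0F}/\rho$. This is again a grand canonical ensemble, with insertion weight $\lambda^0_x=[1-g(x)]\lambda_x$. We denote its probabilities by $P_0$.

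\bigskip
\noindent{\it A. Voronoi Cell Volume and Asphericity}

As in Ref.~\cite{starr}, $a$ is the radius of the ball of volume $v_V$ divided by the distance from the particle to the nearest face of its cell. Let $X=(v_V-\av{v_V}_0)/\sigma_v$, and let $Z$ be a standard Gaussian variable.

\medskip
\noindent{\bf Theorem.} {\it The following hold uniformly over all potentials and state points that satisfy Eq.~(\ref{range}).

(i) $\rho^2\sigma_v^2=s^2[1+O(\delta)]$, where $s$ does not depend on the potential or the state point, and
\begin{equation}
s^2\sim\frac3{16}\sqrt{\frac{6\pi}{d}}\left(\frac4{3\sqrt3}\right)^{d}.
\label{width}
\end{equation}

(ii) Let $\psi$ be any function with Lipschitz constant one, and let $F$, with $|F|\le1$, be any function of the particles in $B$. Then
\begin{equation}
\av{F\psi(X)}_0=\av{F}_0\,\mathbb E\psi(Z)+O(\delta).
\label{clt}
\end{equation}
In particular, $\sup_x|P_0(X\le x)-\Pr(Z\le x)|=O(\delta)$.

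(iii) Let $H(t)=\rho\int_{B(r)}e^{-\beta U}dx$, where $\rho|B(r)|=t$. Then
\begin{equation}
\sup_{t\ge0}\left|P_0\big((2/a)^d>t\big)-e^{-H(t)}\right|=O(\delta).
\label{asph}
\end{equation}}

Part (ii) with $F=1$ is the collapse of $P(v_V)$, and part (i) shows that the scaling parameter is universal as well. With general $F$, the cell volume becomes independent of the force on the particle, its energy, and its number of interacting neighbors. This is a static counterpart of the weak correlation between local volume and mobility noted in Ref.~\cite{starr}.

By part (iii), $H((2/a)^d)$ is asymptotically a unit exponential variable $E$. The resulting form of $P(a)$ depends on the core. For hard spheres $H(t)=(t-2^d\varphi)_+$. When $2^d\varphi\to\infty$, a shift and rescaling of $a$ therefore converges to $-E$, which is skewed to the left.

For a soft core, take $\beta U=w((r/b)^d)$ for $r<b$, with $w(y)=\alpha(y^{-\mu}-1)$ and fixed $\alpha,\mu>0$. Let $n_b=\rho|B(b)|\to\infty$ within Eq.~(\ref{range}). Then $H(n_by)=n_b\int_0^ye^{-w}$, and the solution $y_*$ of $H(n_by_*)=1$ tends to zero. Since $(1/w')'\to0$ at the origin, $\int_0^ye^{-w}\sim e^{-w(y)}/|w'(y)|$, and so
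\[
H\big(n_b[y_*+x/|w'(y_*)|]\big)\to e^x .
\]
The relative width $1/|y_*w'(y_*)|$ tends to zero, so $a$ is asymptotically linear in $x$. Its scaled limit is the Gumbel law of $-\ln E$, which is skewed to the right. Thus each family has a master curve for $P(a)$, but the two curves differ.

At fixed $d$ even $P(v_V)$ remembers the core.

\medskip
\noindent{\bf Proposition.} {\it Fix $d\ge2$, any $z,T>0$ and $L>4b$, and suppose that $r^pU(r)$ has a finite positive limit as $r\to0$, with $p>0$. Then, for small $v$, $-\ln P_0(v_V<v)$ lies between two positive multiples of $v^{-p/d}$.}

\medskip
\noindent{\it Proof.} If $v_V<v=|B(r/2)|$, some particle lies in $B(r)$. By Eq.~(\ref{gnz}) this has probability at most $z|B(r)|e^{-\beta U(r)}$. Conversely, suppose that $B(2b)$ contains one particle in each of the $2d$ balls of radius $r/(2\sqrt d)$ centered at $\pm re_i$, and no others. The cell then lies in $B(4\sqrt d\,r)$. For small $r$ these particles do not interact with those outside $B(2b)$, and their distances from each other and from the origin exceed $r/2$. The probability that $B(2b)$ is empty is at least $e^{-z|B(2b)|}$. By Eq.~(\ref{gnz}), the stated event thus has probability at least $c_1r^{2d^2}\exp(-c_2r^{-p})$ with $c_1,c_2>0$. $\square$

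\medskip
A shift and rescaling that superposes two such distributions must match their lower endpoints, and so preserves the exponent $p/d$. Hence fluids with different $p$ never collapse exactly, whatever their temperatures and densities. For the same reason, $P(v_V)$ is neither exactly log-normal nor exactly a shifted gamma law.

\bigskip
\noindent{\it B. Cavities and Insertion Probabilities}

The proof of the Theorem needs a bound on fluctuations and an accurate estimate of cavity probabilities. The first is due to Kondratiev, Kuna, and Ohlerich~\cite{kko}, building on Ref.~\cite{bochner}, and we recall its proof. Write $D_xF=F(\omega\cup x)-F(\omega)$, and let $-m\le0$ be a lower bound on the Fourier transform of $g$.

\medskip
\noindent{\bf Lemma 1.} {\it If $\gamma=1-zm>0$, then}
\begin{equation}
\Var F\le\gamma^{-1}\int\av{\lambda_x(D_xF)^2}\,dx .
\label{gap}
\end{equation}
{\it The same holds for any nonuniform activity bounded by $z$, including one that depends on a mark $\xi\in[0,1]$ carried by each particle.}

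\medskip
\noindent{\it Proof.} Define $\mathcal LF=\sum_{x\in\omega}D_xF(\omega\setminus x)-\int\lambda_xD_xF\,dx$. Equation~(\ref{gnz}) gives $\av{J\mathcal LF}=\int\av{\lambda_xD_xJ\,D_xF}dx$. With $g_{xy}=g(x-y)$ we have $D_y\lambda_x=-g_{xy}\lambda_x$. Taking $J=\mathcal LF$ and using Eq.~(\ref{gnz}) once more,
\[
\av{(\mathcal LF)^2}=\av{F\mathcal LF}+\iint\big\langle\lambda_x\lambda_y\big[(1-g_{xy})(D_xD_yF)^2+g_{xy}D_xF\,D_yF\big]\big\rangle\,dx\,dy .
\]
The first term in the brackets is nonnegative. By Parseval's identity, the second contributes at least $-m\int\av{\lambda_x^2(D_xF)^2}dx\ge-zm\av{F\mathcal LF}$. With marks, one first integrates over them and applies the Cauchy--Schwarz inequality. Thus $\mathcal L^2\ge\gamma\mathcal L$. Since $\mathcal L\ge0$ annihilates only constants, Eq.~(\ref{gap}) follows. To avoid questions of domain, cap the particle number at $M$ and let $M\to\infty$ at the end. The cap makes $\mathcal L$ bounded, and only replaces $g_{xy}$ by the positive semidefinite kernel $1$ when $M-1$ particles are present. $\square$

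\medskip
The monotone function $g$ is a positive superposition of indicators of balls. With $\nu=d/2$, the normalized transform of a ball of radius $r$ is $\Gamma(\nu+1)(2/kr)^\nu J_\nu(kr)$. It is positive for $kr\le\nu$, and $|J_\nu|\le1$. We may therefore take
\begin{equation}
m=C\,\Gamma(\nu+1)(2/\nu)^\nu\lesssim Ce^{-\kappa_*d}.
\label{m}
\end{equation}
This is the origin of $\kappa_*$. G\"obel {\it et al.}~\cite{gobel} obtained this rate for hard spheres and proved that the Gibbs state is unique when $zm<1$.

For $0\le h\le1$, let $G(h)=\av{\prod_{x\in\omega}[1-h(x)]}$. We call $h$ {\it local} if it vanishes outside the union of four balls of radius $\ell$. Two such balls whose centers are $r$ apart intersect in a set contained in a ball of radius $(\ell^2-r^2/4)^{1/2}$. Hence
\begin{equation}
\text{overlap}\le n\,(1-r^2/4\ell^2)_+^{d/2},
\label{overlap}
\end{equation}
which is $O(\delta)$ for $r\ge\ell/4$.

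\medskip
\noindent{\bf Lemma 2.} {\it Under Eq.~(\ref{range}), $\gamma=1-O(\delta)$ and $z=e^C[1+O(\delta)]$. Every $h$ obeys $G(h)\le e^{-\gamma\int h}$, and every local $h$ obeys}
\begin{equation}
G(h)=[1+O(\delta)]\,e^{-\int h}.
\label{void}
\end{equation}

The value of $z$ is the one predicted by Frisch and Percus~\cite{frisch}. The conditioning step below is adapted from Jenssen, Joos, and Perkins~\cite{jjp}.

\medskip
\noindent{\it Proof.} Consider any activity $z'\le z$. Its density satisfies $\rho'\le1$, because the mean particle number increases with the activity. In this proof $\lambda$, $G$ and $\gamma$ refer to $z'$. Put $q=z'e^{-\rho'C}/\rho'$, and suppose for now that $q\le2$. Then $z'\le2e^{\kappa d}$, and Eq.~(\ref{m}) gives $\gamma=1-O(\delta)$.

Give each particle an independent uniform mark, and let $N_A$ count the particles in $A=\{(x,\xi):\xi<h(x)\}$. Then $G(h)$ is the probability that $N_A=0$. Let $M(t)$ be the mean of $N_A$ in the ensemble reweighted by $e^{-tN_A}$. Lemma~1 gives $M'(t)=-\Var_tN_A\ge-M(t)/\gamma$. Therefore
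\begin{equation}
-\ln G(h)=\int_0^\infty M(t)\,dt\ge\gamma\rho'\!\int h .
\label{upper}
\end{equation}

For the opposite bound, let $\eta$ be the set of particles outside $A$. Given $\eta$, the region $A$ is empty with probability $1/\Xi$, where $\Xi$ is its partition function. Repulsion implies $\ln\Xi\le\int h(x)\lambda_x(\eta)dx$. Also,
\[
\lambda_x(\eta)\le\lambda_x(\omega)+\lambda_x(\eta)\sum_{y\in\omega\setminus\eta}g_{xy}.
\]
Jensen's inequality and Eq.~(\ref{gnz}) now give
\begin{equation}
-\ln G(h)\le\rho'\!\int h+\iint h(x)h(y)g_{xy}\av{\lambda_x(\eta)\lambda_y(\omega)}\,dx\,dy .
\label{lower}
\end{equation}
Averaging over the marks shows that the last average is $z'^2G(\tilde h)$, where
\[
1-\tilde h(u)=\big[1-(1-h(u))g_{xu}\big](1-g_{yu}).
\]
We have $\int\tilde h\ge2C-(g*h)(x)-(g*g)(x-y)$ and $z'e^{-\gamma\rho'C}\le3$. By Eq.~(\ref{upper}), the average is thus at most
\[
9\exp[(g*h)(x)+(g*g)(x-y)].
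\]

Let $h$ be local. If $x$ is at least $\ell/4$ from $y$ and from the four centers, both convolutions are $O(\delta)$ by Eq.~(\ref{overlap}). Such pairs contribute $O(\delta)$ to Eq.~(\ref{lower}), because the $y$ integral supplies a factor $(g*h)(x)$. The remaining pairs occupy a volume $\lesssim4^{-d}$, and the exponential never exceeds $e^{2\kappa d}$, so they too contribute $O(\delta)$. Hence $-\ln G(h)=\rho'\int h+O(\delta)$.

Since $\rho'=z'G(g)$, the choice $h=g$ yields $\ln q=O(\delta)$. We have shown that $q\le2$ implies $q=1+O(\delta)$. But $q$ is continuous in $z'$ and tends to one as $z'\to0$. It therefore never reaches $2$, and all the estimates hold at $z'=z$. $\square$

\medskip
We use Lemma~2 through two rules. Take up to four points, one of them the origin. Attach to each either its insertion weight or the indicator that a ball about it, of radius at most $\ell$, is empty. The average of the product is a power of $z$ times $G(h)$, where $1-h=\prod_j(1-h_j)$ and each $h_j$ is a translate of $g$ or the indicator of a ball. Moreover,
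\[
0\le\sum_j\int h_j-\int h\le\sum_{i<j}\int h_ih_j .
\]
Call the points {\it separated} if all their distances are at least $\ell/4$.

{\it Rule 1.} For separated points, the average is $[1+O(\delta)]\prod e^{-|\text{ball}|}$, with the product taken over the empty balls. This follows from Eqs.~(\ref{overlap}) and (\ref{void}) and the value of $z$.

{\it Rule 2.} Suppose that the points other than the origin are integrated against bond factors that form a connected graph, each factor being at most $1$ and having integral at most $n$. Then unseparated points contribute $O(e^{-3d/4})$. To see this, add a bond of range $\ell/4$ between a close pair, and keep only a spanning tree containing it. The weighted volume is $\lesssim4^{-d}$, the average is at most $z^4\lesssim e^{4\kappa d}$, and $\ln4-4\kappa_*>3/4$.

\bigskip
\noindent{\it C. Origin of the Scaling}

We cannot simply replace the fluid by an ideal gas, since the error in Eq.~(\ref{void}) may be much larger than $\sigma_v^2$. Instead we approximate the {\it response} of the cell to an added particle, for which a small relative error is enough.

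Let $S_u$ be the open ball with center $u$ and radius $|u|$, and let $\chi_u$ be the indicator that it is empty. Then $v_V=\int\chi_u\,du$. Lemma~2 gives $\av{\chi_u}_0\le ze^{-\gamma|S_u|}$. By Minkowski's inequality, the part of $v_V$ with $|u|>\ell$ has root mean square at most
\[
z^{1/2}\Big[\int_n^\infty e^{-\gamma t/2}dt+L^de^{-\gamma|B(L/2)|/2}\Big]\le e^{-d^2/3}.
\]
This is negligible on all the scales below, so we restrict $u$ to $B$. All points then lie within $3\ell$ of the origin, and the periodic boundaries play no role in the geometry. Define
\begin{equation}
f(x)=\int_Be^{-|S_u|}\,1_{S_u}(x)\,du,\qquad s^2=\int f^2,\qquad N_f=\sum_{x\in\omega}f(x).
\end{equation}
The function $f$ is the mean volume that a particle at $x$ would cut from a cell of the ideal gas. It satisfies $0\le f\le1$ and $\int f\le1$. If $u\in B$ and $x\in S_u$, then $|x-u|<\ell$, and so
\begin{equation}
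f(x)\le(1_B*1_B)(x)\le n(1-|x|^2/4\ell^2)_+^{d/2}.
\label{fbound}
\end{equation}

{\it The width.} Put $y=|x|/2R$. Then $f(x)=\int_0^ne^{-t}Q(yt^{-1/d})\,dt$, where $Q(y)$ is the fraction of the unit sphere whose first coordinate exceeds $y$. Uniformly on compact subsets of $(0,1)$,
\[
Q(y)\sim\frac{(1-y^2)^{(d-1)/2}}{y\sqrt{2\pi d}} .
\]
The ratio $Q(yt^{-1/d})/Q(y)$ tends to $t^{y^2/(1-y^2)}$, and for $t\le n$ it is at most a constant times $1+t^{y^2/(1-y^2)}$. By dominated convergence, $f\sim\Gamma(1/(1-y^2))\,Q(y)$. Equation~(\ref{fbound}) shows that only a neighborhood of $y=1/\sqrt3$ matters in $s^2$, and integrating over it gives
\[
s^2\sim\frac1{2\pi}\int[2y(1-y^2)]^d\,\frac{\Gamma(1/(1-y^2))^2}{y^3(1-y^2)}\,dy .
\]
At its maximum $y=1/\sqrt3$, the function $\ln[2y(1-y^2)]$ has second derivative $-9$. Laplace's method now gives Eq.~(\ref{width}). The dominant particles sit at distance $2R/\sqrt3$, outside the range of interaction.

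Thus $s^2\gtrsim(16/27)^{d/2}$. In particular, the error in Rule~2 is $O(\delta)s^4$. We also need three geometric bounds:
\begin{equation}
\begin{aligned}
\int f^3&\lesssim(27/64)^{d/2}=O(\delta)s^3,\\
\int_Bf^2&\lesssim(9/16)^{d/2}=O(\delta)s^2,\\
\int(f*g)^2&\lesssim(6^4/5^5)^{d/2}=O(\delta)s^2 .
\end{aligned}
\label{geom}
\end{equation}
The first two follow from Eq.~(\ref{fbound}) by maximizing $r^2(1-r^2/4)^3$ on $[0,2]$ and $r^2(1-r^2/4)^2$ on $[0,1]$. Both maxima are at $r=1$. The third integral is at most the sixfold convolution of $1_B$ at the origin. Using $1_B(x)\le\exp[\frac{5d}{12}(1-|x|^2/\ell^2)]$, we bound that convolution by $(12\pi e\ell^2/5d)^{5d/2}6^{-d/2}$. Stirling's formula gives $(2\pi e\ell^2/d)^{d/2}\lesssim n$, which completes the estimate.

{\it The cell volume is a linear statistic.} Let $Y_u=\chi_u-e^{-|S_u|}$. Adding a particle at $x$ fills every $S_u$ that contains $x$, so
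\[
D_x(v_V+N_f)=-\int_B1_{S_u}(x)Y_u\,du .
\]
Applying Lemma~1 to $P_0$, with $\lambda^0_x\le\lambda_x$, we obtain
\[
\Var_0(v_V+N_f)\le\gamma^{-1}\!\int dx\int_B\!\int_B1_{S_u}(x)1_{S_{u'}}(x)\av{\lambda_0\lambda_xY_uY_{u'}}\,du\,du' .
\]
Expand $Y_uY_{u'}$ into four terms. When $0,x,u,u'$ are separated, Rule~1 shows that their leading parts cancel, leaving $O(\delta)e^{-|S_u|-|S_{u'}|}$. This integrates to $O(\delta)s^2$. Rule~2, with bonds $1_B$, covers the other points. Hence
\begin{equation}
\Var_0(v_V+N_f)=O(\delta)s^2 .
\label{linear}
\end{equation}

{\it The insertion weights are self-averaging.} Let $\Lambda_k=\int f(x)^k\lambda^0_x\,dx$. Since $D_y\lambda_x^0=-g_{xy}\lambda_x^0$, Lemma~1 and the two rules give
\begin{align}
\Var_0\Lambda_1&\le\gamma^{-1}\!\iiint f(x)f(x')g_{xy}g_{x'y}\av{\lambda_0\lambda_y\lambda_x\lambda_{x'}}\,dx\,dx'\,dy\nonumber\\
&\le2\int(f*g)^2+O(e^{-3d/4})=O(\delta)s^2 .
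\label{lam1}
\end{align}
The rules also give $\av{\Lambda_2^2}_0\le s^4[1+O(\delta)]$. They give $\av{\Lambda_2}_0=s^2[1+O(\delta)]$ as well, because the factor $1-g(x)$ in $\lambda_x^0$ removes at most $\int_Bf^2$. Using the rules again, with Eq.~(\ref{geom}) and $\int_Bf\le(n\int_Bf^2)^{1/2}$, we arrive at
\begin{equation}
\av{|\Lambda_2-s^2|}_0=O(\delta)s^2,\qquad
\av{\Lambda_3}_0=O(\delta)s^3,\qquad
\int_Bf\av{\lambda_x^0}_0\,dx=O(\delta)s .
\label{lam2}
\end{equation}

{\it The Gaussian law.} We now use Stein's method, as has been done for other point processes~\cite{stein}. Let $W=(N_f-\av{N_f}_0)/s$. For any observable $J$, Eq.~(\ref{gnz}) yields
\begin{equation}
s\av{WJ}_0=\int f(x)\av{\lambda^0_xD_xJ}_0\,dx+\operatorname{Cov}_0(\Lambda_1,J).
\label{parts}
\end{equation}
With $J=W$, Eqs.~(\ref{lam1}) and (\ref{lam2}) give $\av{W^2}_0=1+O(\delta)+O(\delta)\av{W^2}_0^{1/2}$, so $\av{W^2}_0=1+O(\delta)$. Together with Eq.~(\ref{linear}), this proves part (i) and shows that $\av{(X+W)^2}_0=O(\delta)$. Since $Z$ is symmetric, it suffices to prove Eq.~(\ref{clt}) with $W$ in place of $X$.

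The equation $\theta'(x)-x\theta(x)=\psi(x)-\mathbb E\psi(Z)$ has a solution with $|\theta|,|\theta'|,|\theta''|\le2$ (Lemma~2.4 of Ref.~\cite{cgs}). Take $J=F\theta(W)$. Because $D_xF=0$ outside $B$, Taylor's theorem gives
\[
\big|D_xJ-F\theta'(W)f(x)/s\big|\le f(x)^2/s^2+4\cdot1_B(x).
\]
Substituting in Eq.~(\ref{parts}), we find
\[
\big|\av{F[\psi(W)-\mathbb E\psi(Z)]}_0\big|\le
\frac{2\av{|\Lambda_2-s^2|}_0}{s^2}+\frac{\av{\Lambda_3}_0}{s^3}
+\frac4s\int_Bf\av{\lambda^0_x}_0dx+\frac{2\sqrt{\Var_0\Lambda_1}}{s}.
\]
Each term is $O(\delta)$, which proves Eq.~(\ref{clt}). Approximating a step function by a ramp of width $\sqrt\delta$ gives the bound on distribution functions, and completes part (ii).

{\it The asphericity.} Let $r_1$ be the distance to the nearest neighbor, and put $\tau=|B(r_1)|$. The nearest face is at distance $r_1/2$, so $(2/a)^d=\tau/v_V$. For $t=|B(r)|\le n$, we have $P_0(\tau>t)=zG(h)$ with $1-h=(1-g)(1-1_{B(r)})$. This $h$ is local, and $\int h=C+H(t)$. Lemma~2 therefore gives
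\[
P_0(\tau>t)=e^{-H(t)}+O(\delta).
\]
For $t>n$ both sides are $O(\delta)$, since $H(n)\ge n-C$. The cells fill the box unless it is empty, so $\av{v_V}_0=1-G(1)=1-O(\delta)$. By part (i) and Chebyshev's inequality, $v_V=1+O(\delta)$ except with probability $O(\delta)$. As $0\le H'\le1$, dividing $\tau$ by $v_V$ changes its distribution function by $O(\delta)$. This proves part (iii). $\square$

\medskip
Our results have clear limits. The Theorem is asymptotic in $d$, and we have not derived the shape of the approximate three-dimensional master curve or the temperature dependence of $\sigma_v$ observed there. Our densities have the same scaling as the predicted dynamical glass transition of hard spheres, $2^d\varphi\approx4.8\,d$~\cite{pz}, but lie below it by a constant factor. Attractions and chain connectivity are not covered, and we make no claim about relaxation times. Within these limits, the universality of $P(v_V)$ has a definite cause: the fluctuations of a cell come from particles with which its own particle does not interact.

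\end{document}
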